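\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Gutzmer inequalities]{Gutzmer inequalities and dimension-free Markov--Bernstein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gutzmer's formula, Markov--Bernstein inequalities, product measures, Freud weights, subharmonic functions}
\subjclass{Primary: 41A17; Secondary: 60E15, 32U05, 42C05}

\begin{abstract}
We prove two $L^p$ substitutes for Gutzmer's formula. From them we obtain dimension-free Markov--Bernstein inequalities, with the sharp power of the degree, for products of bounded unimodal densities when $p\ge1$ and for products of Freud weights when $p\ge2$. Outside the Gaussian setting such results were known for even integers $p$. We also treat all measures, not necessarily products, whose potential has Hessian bounded above.
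\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\mu$ be a probability measure on $\R^n$. A dimension-free Markov--Bernstein inequality is an estimate
$$ \|\nabla f\|_p\le C\,d^{\,\beta}\|f\|_p $$
for polynomials $f$ of degree at most $d$, with $C$ independent of $n$ and $d$. Here the norms are those of $L^p(\mu)$, and $\|\nabla f\|_p$ is the norm of the Euclidean length of the gradient. Polynomials may have complex coefficients, and $d\ge1$. In one variable the best exponent is $\beta=2$ for an interval (Hille, Szeg\H{o} and Tamarkin [6]) and $\beta=1-1/\alpha$ for the Freud weight $e^{-|x|^\alpha}$, $\alpha>1$ (Levin and Lubinsky [10]). Applying these results to each partial derivative costs a power of $n$.

Eskenazis and Ivanisvili [3] asked whether $\beta=1/2$ works for the Gaussian measure, and proved the inequality with a larger exponent. Kosov [8] obtained $\beta=1/2$ for even integers $p$. For these values of $p$ he also proved sharp inequalities for the uniform measure on the cube, for products of bounded unimodal densities, and for products of certain Freud weights. Recently Chen, Chewi, Lu and Zhang [2] settled the Gaussian case for every real $p\ge2$. As far as we know, it has remained open whether the sharp inequalities for the other measures hold when $p$ is not an even integer.

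In this paper we show that they do. A density on $\R$ is called unimodal if it is nondecreasing to the left of some point and nonincreasing to its right.

\begin{thm}
Let $\mu$ be a product of $n$ probability measures on $\R$ with unimodal densities bounded by $M$. Then for every $1\le p<\infty$ and every polynomial $f$ of degree at most $d$,
$$ \|\nabla f\|_p\le 154\,M d^2\,\|f\|_p . $$
\end{thm}

The constant does not depend on $p$, and the range includes $1\le p<2$. The power $d^2$ is already needed for an interval.

\begin{thm}
Let $\alpha>0$ and let $\mu$ have density proportional to $\exp(-\sum_j|x_j|^\alpha)$. Put $a=\max(\alpha,2)$. Then for every $2\le p<\infty$ and every polynomial $f$ of degree at most $d$,
$$ \|\nabla f\|_p\le C_\alpha\,p^{-1/a}\,d^{\,1-1/a}\,\|f\|_p . $$
The power of $d$ is the best possible.
\end{thm}

Theorem 1.2 comes from an inequality that has nothing to do with product structure. For $t>0$ let $d\gamma_t(\zeta)=(\pi t)^{-n}e^{-|\zeta|^2/t}d\zeta$ on $\C^n$, and define
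\begin{equation}
A(t)=\int_{\R^n}\int_{\C^n}|f(x+\zeta)|^p\,d\gamma_t(\zeta)\,d\mu(x),\qquad A(0)=\|f\|_p^p .
\end{equation}

\begin{thm}
Let $d\mu=e^{-V}dx$ be a probability measure on $\R^n$ with finite moments, where $V\in C^2$ and $\nabla^2V\le\Lambda I$. Let $2\le p<\infty$ and let $f\ne0$ be a polynomial of degree at most $d$. Then $\log A(t)$ is a convex function of $\log(1+\Lambda t)$, and
\begin{equation}
A(t)\le(1+\Lambda t)^{pd/2}\|f\|_p^p .
\end{equation}
Consequently
\begin{equation}
\|\nabla f\|_p\le4\sqrt{\Lambda d/p}\;\|f\|_p .
\end{equation}
\end{thm}

No convexity of $V$ is assumed. For every $p$, equality holds in (1.2) when $\mu$ is the centred Gaussian measure with covariance $\Lambda^{-1}I$ and $f=(x_1+ix_2)^d$. For Gaussian $\mu$ the order $\sqrt d$ in (1.3) is the result of [2], and we claim no novelty in that case. We make no assertion about $p<2$ in Theorems 1.2 and 1.3.

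We end the introduction with some comments on the method. Thangavelu [12] proved a Gutzmer formula for Hermite expansions. He translates a function into the complex domain, averages the squared norm over a compact group of rotations, and finds a sum of the $\|P_kf\|_2^2$ against explicit growing weights. Thus the growth of an orbital integral measures the degree. For the standard Gaussian measure and $p=2$, the corresponding formula for (1.1) reads
$$ A(t)=\sum_{k}(1+t)^k\|P_kf\|_2^2 , $$
where $P_k$ is the projection onto the Hermite polynomials of degree $k$.

For other measures and exponents there is no Plancherel theorem, but two features of such formulas survive. The first is logarithmic convexity, which we prove by applying the commutator identity of H\"ormander's $L^2$ theory [7] to the local branches of $f^{p/2}$. The second is the growth bound for orbital integrals. For Theorem 1.1 we use those of the complexified sphere, the setting of Lassalle's Gutzmer formula [9], and compare them with small circular means by potential theory.

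Several ingredients come from earlier work. The power $f^{p/2}$, which is a polynomial for even $p$, is natural in view of [8], and Carlen [1] used fractional powers of entire functions in the Fock space. The proof in [2] also passes through the Fock space, by way of a moment recursion. Rotating a polynomial into a trigonometric polynomial is the argument of Maurey and Pisier, used in [3]. The passage from the cube to unimodal densities was made for even $p$ in [8]. For Gaussian mixtures see [4].

\section{\bf Preliminaries}

This section contains the elementary estimates needed later. The first one explains how a bound on complex translates gives a bound on the gradient.

\begin{lem}
Let $p\ge1$, and let $\zeta$ be a random vector in $\C^n$ such that $e^{i\varphi}\zeta$ has the same law as $\zeta$ for all real $\varphi$. Then for every polynomial $f$ and every $x$,
$$ \E\Big|\sum_j\zeta_j\partial_jf(x)\Big|^p\le\E|f(x+\zeta)|^p . $$
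\end{lem}
{\bf Proof:} The sum equals $(2\pi)^{-1}\int_0^{2\pi}f(x+e^{i\varphi}\zeta)e^{-i\varphi}d\varphi$. Apply Jensen's inequality.

\medskip

The next lemma lets us pass to mixtures.

\begin{lem}
Let $(X_j,R_j)$, $1\le j\le n$, be independent pairs of real random variables with $R_j>0$ and $\E(R_j\,|\,X_j)\ge c>0$. Then for $p\ge1$,
$$ c^p\,\E|\nabla f(X)|^p\le\E\Big(\sum_jR_j^2|\partial_jf(X)|^2\Big)^{p/2}. $$
\end{lem}
{\bf Proof:} By independence, $\E(R_j\,|\,X)=\E(R_j\,|\,X_j)\ge c$. For fixed $X$ the expression on the right is convex and nondecreasing in the variables $R_j$. Apply Jensen's inequality conditionally on $X$.

\medskip

In the next two lemmas $p>2$, $f\ne0$ is a polynomial of degree at most $d$, and $\mu$ has finite moments. We write $\nu_t=\mu*\gamma_t$, a measure on $\C^n$, so that $A(t)=\int|f|^pd\nu_t$.

Away from the zeros of $f$ let $g$ denote a local branch of $f^{p/2}$. Two branches differ by a constant of modulus one. Hence
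$$ \Psi_1=\sum_j|\partial_jg|^2=\frac{p^2}{4}|f|^{p-2}|\nabla f|^2,\qquad
\Psi_2=\sum_{j,k}|\partial_j\partial_kg|^2 $$
are well defined there, the derivatives being holomorphic ones. The function $\Psi_1$ extends continuously to $\C^n$. We put $A_i(t)=\int\Psi_i\,d\nu_t$ for $i=1,2$. The zero set of $f$ has $\nu_t$-measure zero.

\begin{lem}
For $t>0$ the function $|f|^{p-4}|\nabla f|^4$ is $\nu_t$-integrable. In particular $A_2(t)<\infty$.
\end{lem}
{\bf Proof:} Let $q\ne0$ be a polynomial of degree at most $d$ in one variable. Fix $w\in\C$ and let $m$ be the maximum of $|q|$ on the disc $|z-w|\le3$. We have $|q'/q|^4\le d^3\sum_b|z-b|^{-4}$, the sum being over the zeros of $q$.

Consider points $z$ with $|z-w|\le1$. If $|b-w|\ge2$, then $|q(z)|^p|z-b|^{-4}\le m^p$. If $|b-w|<2$, the maximum principle gives $|q(z)/(z-b)|\le m$, so that $|q(z)|^p|z-b|^{-4}\le m^p|z-b|^{p-4}$. Since $p>2$ this is integrable, and therefore
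$$ \int_{|z-w|<1}|q|^{p-4}|q'|^4\,dz\le C_{p,d}\,m^p . $$

Apply this in each variable, using $|\nabla f|^4\le n\sum_j|\partial_jf|^4$. We find that the integral of $|f|^{p-4}|\nabla f|^4$ over the unit polydisc centred at $w\in\C^n$ is at most $C(1+|w|)^{pd}$. Hence its convolution with $\gamma_t$ has polynomial growth, and is $\mu$-integrable. The last assertion follows from
$$ \Psi_2\le C_p\big(|f|^{p-2}|\nabla^2f|^2+|f|^{p-4}|\nabla f|^4\big). $$

\begin{lem}
The function $A$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. Moreover $A'=A_1$ and $A''\ge A_2$.
\end{lem}
{\bf Proof:} The density of $\gamma_t$ is the heat kernel of $\mathcal L=\sum_j\partial^2/\partial z_j\partial\bar z_j$. So if $\Phi$ is continuous and of polynomial growth, then $\int\Phi\,d\nu_t$ is smooth for $t>0$ and tends to $\int\Phi\,d\mu$ as $t\to0$. Its derivative is $\int(\mathcal L\Phi)*\gamma_t\,d\mu$, with $\mathcal L\Phi$ taken in the sense of distributions.

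As $p>2$, the function $|f|^p$ is of class $C^2$, and $\mathcal L|f|^p=\Psi_1$. This gives $A'=A_1$. The function $\Psi_1$ is plurisubharmonic, because its logarithm is a constant plus $(p-2)\log|f|+\log|\nabla f|^2$. Thus $\mathcal L\Psi_1$ is a positive measure. Off the zeros of $f$ it has density $\Psi_2$, and so $A''\ge A_2$.

\medskip

For the Freud weights the Hessian of the potential is unbounded. The following restricted range estimate shows that a polynomial sees only a bounded part of it.

\begin{lem}
Let $\alpha\ge2$, $N\ge1$ and $\psi(u)=\prod_k|u-b_k|^{r_k}$, where $b_k\in\C$, $r_k>0$ and $\sum r_k\le N$. Then
$$ \int_\R|u|^{\alpha-2}\psi(u)e^{-|u|^\alpha}du\le(3^{\alpha-2}+1)N^{1-2/\alpha}\int_\R\psi(u)e^{-|u|^\alpha}du . $$
\end{lem}
{\bf Proof:} Put $\rho=N^{1/\alpha}$, and call the last integral $J$. For every $b\in\C$,
$$ \frac1{2\rho}\int_{-\rho}^{\rho}\log|v-b|\,dv\ge\log\max(|b|,\rho)-1 . $$
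Indeed, by rearrangement the mean is at least that of $\log|v|$, which is $\log\rho-1$. When $|b|>\rho$ use instead $|v-b|\ge|b|(1-|v|/\rho)$.

For $|u|\ge\rho$ we have $|u-b|\le(2|u|/\rho)\max(|b|,\rho)$. Multiplying these bounds and using Jensen's inequality, we get
$$ \psi(u)\le\Big(\frac{2e|u|}{\rho}\Big)^N\frac1{2\rho}\int_{-\rho}^{\rho}\psi(v)\,dv
\le\Big(\frac{2e^2|u|}{\rho}\Big)^N\frac{J}{2\rho} . $$
Now $2e^2s\le e^{s^\alpha/2}$ for $s\ge3$. Hence the range $|u|>3\rho$ contributes at most
$$ \rho^{\alpha-2}J\int_3^\infty s^{\alpha-2}\big(2e^2s\,e^{-s^\alpha}\big)^Nds
\le\rho^{\alpha-2}J\int_3^\infty s^{\alpha-1}e^{-s^\alpha/2}ds\le\rho^{\alpha-2}J . $$
The range $|u|\le3\rho$ contributes at most $(3\rho)^{\alpha-2}J$.

\medskip

Our last lemma concerns the sphere. Let $(a,b,c)$ be uniformly distributed on the unit sphere of $\R^3$. By the theorem of Archimedes each coordinate is uniform on $[-1,1]$. For $s>0$ the variable
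$$ z(s)=a\cosh s+ib\sinh s $$
is the first coordinate of a random point on an $SO(3)$-orbit in the complexified sphere. Let $\epsilon$ be uniform on the unit circle and independent of $(a,b,c)$.

\begin{lem}
Let $0<s\le1$ and $\delta=s^2/20$. Then for every continuous subharmonic function $\Phi$ on $\C$,
$$ \E\,\Phi(a+\delta\epsilon)\le\E\,\Phi(z(s)) . $$
\end{lem}
{\bf Proof:} Write $(a,b)=\rho(\cos\varphi,\sin\varphi)$. Then $\rho=\sqrt{1-c^2}$, and $\varphi$ is uniform and independent of $\rho$. Also
$$ z(s)=\frac\rho2\Big(u+\frac1u\Big),\qquad u=e^{s+i\varphi}. $$
By the Riesz decomposition theorem on a large disc (see [11]), it suffices to treat harmonic functions and the functions $\log|z-w|$, $w\in\C$.

Let $\Phi$ be harmonic on the disc. The left side equals $\E\,\Phi(a)$ by the mean value property. The function $\Phi(\rho(u+1/u)/2)$ is harmonic on the annulus $e^{-s}\le|u|\le e^s$ and invariant under $u\mapsto1/u$. Its circular means are therefore independent of the radius, and the right side equals $\E\,\Phi(a)$ too.

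Next fix $w$, and write $w=\rho(v+1/v)/2$ with $|v|=e^{G}\ge1$. Then
$$ \cosh G=\frac{|w-\rho|+|w+\rho|}{2\rho},\qquad
|z(s)-w|=\frac{\rho}{2|u|}\,|u-v|\,\Big|u-\frac1v\Big| . $$
By Jensen's formula the mean of $\log|z(s)-w|$ over $\varphi$ is $\log(\rho/2)+\max(s,G)$. The case $s=0$ gives the mean of $\log|a-w|$. Hence
\begin{equation}
\E\log|z(s)-w|-\E\log|a-w|=\E\,(s-G)_+ .
\end{equation}
On the other hand,
\begin{equation}
\E\log|a+\delta\epsilon-w|-\E\log|a-w|=\E\log^+\frac{\delta}{|a-w|} .
\end{equation}
The right side of (2.2) is at most $\frac12\int_{-\delta}^\delta\log(\delta/|x|)\,dx=\delta$, and it vanishes unless $w$ is within distance $\delta$ of $[-1,1]$.

For such $w$ we have $\cosh G\le(1+\delta)/\rho$. The event $|c|\le s/4$ has probability $s/4$, and on it $1/\rho\le1+s^2/16$. So on this event
$$ \cosh G\le\Big(1+\frac{s^2}{20}\Big)\Big(1+\frac{s^2}{16}\Big)\le1+\frac{s^2}8\le\cosh\frac s2 . $$
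Thus (2.1) is at least $s^2/8\ge\delta$. In all cases (2.2) is at most (2.1), which proves the lemma.

\section{\bf The main results}

We first prove the convexity of the orbital integral, in a form that covers both Theorem 1.2 and Theorem 1.3.

\begin{thm}
Let $d\mu=e^{-V}dx$ be a probability measure with finite moments, where $V\in C^2$. Suppose that
$$ \nabla^2V(x)\le\mathrm{diag}(\lambda_1(x),\dots,\lambda_n(x)), $$
where the $\lambda_j$ are continuous and nonnegative. Let $p>2$ and let $f\ne0$ be a polynomial of degree at most $d$. Assume that for some $\Lambda>0$, and for all $j$ and all $\zeta\in\C^n$,
\begin{equation}
\int\lambda_j(x)\big(|f|^{p-2}|\partial_jf|^2\big)(x+\zeta)\,d\mu(x)
\le\Lambda\int\big(|f|^{p-2}|\partial_jf|^2\big)(x+\zeta)\,d\mu(x).
\end{equation}
Then $\log A(t)$ is convex in $\log(1+\Lambda t)$, and (1.2) and (1.3) hold.
\end{thm}
{\bf Proof:} Fix $t>0$. The main step is the inequality
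\begin{equation}
A_1^2\le A\Big(A_2+\frac{\Lambda}{1+\Lambda t}A_1\Big).
\end{equation}
We work on $\R^n\times\C^n$ with the measure $\mu\times\gamma_t$. Its density is proportional to $e^{-W}$, where $W=V(x)+|\zeta|^2/t$. Norms and inner products refer to this measure.

Put $\theta=(1+\Lambda t)^{-1}$ and
$$ D_j=\theta\frac{\partial}{\partial x_j}+(1-\theta)\frac{\partial}{\partial\zeta_j},\qquad
\bar D_j=\theta\frac{\partial}{\partial x_j}+(1-\theta)\frac{\partial}{\partial\bar\zeta_j}. $$
The formal adjoint of $D_j$ is $D_j^*=-\bar D_j+\bar D_jW$, and
$$ [D_j,D_k^*]=D_j\bar D_kW=\theta^2\,\partial_j\partial_kV+\frac{(1-\theta)^2}{t}\,\delta_{jk} . $$

Let $U$ be the open set where $f(x+\zeta)\ne0$. The local branches of $g(x+\zeta)$ differ by constants of modulus one, so they define a section of a flat Hermitian line bundle over $U$. We denote this section by $g$ again. The operators $D_j$ and $D_j^*$ act on sections, and a partition of unity justifies integration by parts against sections with compact support in $U$. Since $g$ is a holomorphic function of $x+\zeta$, we have $D_jg=\partial_jg$ and $D_j\partial_kg=\partial_j\partial_kg$.

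For smooth sections $H_1,\dots,H_n$ with compact support in $U$, commuting $D_j$ with $D_k^*$ gives
\begin{equation}
\Big\|\sum_kD_k^*H_k\Big\|^2=\sum_{j,k}(D_jH_k,D_kH_j)+\sum_{j,k}\big((D_j\bar D_kW)H_k,H_j\big).
\end{equation}
The first sum on the right is at most $\sum_{j,k}\|D_jH_k\|^2$.

We apply this with $H_k=\chi_\varepsilon\,\partial_kg$, where
$$ \chi_\varepsilon(x,\zeta)=\kappa\big(|f(x+\zeta)|^2/\varepsilon\big)\,\eta(\varepsilon x,\varepsilon\zeta). $$
Here $\kappa$ and $\eta$ are smooth and take values in $[0,1]$. The function $\kappa$ vanishes on $[0,1]$ and equals one on $[2,\infty)$, while $\eta$ has compact support and equals one near the origin. Then $\chi_\varepsilon\to1$ on $U$ as $\varepsilon\to0$, and
$$ \sum_{j,k}\|(D_j\chi_\varepsilon)\partial_kg\|^2
\le C\int_{|f|^2\le2\varepsilon}|f|^{p-4}|\nabla f|^4d\nu_t+C\varepsilon^2A_1 . $$
This tends to zero by Lemma 2.3. It follows that $\sum_{j,k}\|D_jH_k\|^2\to A_2$.

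By the bound on $\nabla^2V$ and by (3.1), integrated in $\zeta$, the second sum in (3.3) is at most
$$ \Big(\theta^2\Lambda+\frac{(1-\theta)^2}{t}\Big)A_1=\frac{\Lambda}{1+\Lambda t}A_1 . $$
Finally
$$ \int\chi_\varepsilon\Psi_1(x+\zeta)\,d\mu\,d\gamma_t=\sum_k(D_kg,H_k)
=\Big(g,\sum_kD_k^*H_k\Big)\le A^{1/2}\Big\|\sum_kD_k^*H_k\Big\| . $$
Letting $\varepsilon\to0$ we obtain (3.2).

By Lemma 2.4 and (3.2), the function $h=\log A$ satisfies
$$ h''+\frac{\Lambda}{1+\Lambda t}\,h'\ge0 . $$
This says that $h$ is convex in the variable $\tau=\log(1+\Lambda t)$. Since $|f(x+\zeta)|\le C(1+|x|)^d(1+|\zeta|)^d$, we also have $h\le C'+pd\tau/2$. Here $C'$ depends on $f$, $n$ and $\mu$, but its value plays no role: a convex function with such a bound on $[0,\infty)$ has no slope greater than $pd/2$. Hence $h(t)\le h(0)+pd\tau/2$, which is (1.2).

If $\zeta$ has law $\gamma_t$, then $\E|\sum_j\zeta_jv_j|^p=t^{p/2}\Gamma(1+p/2)|v|^p$ for $v\in\C^n$. So Lemma 2.1 and (1.2), with $t=1/(\Lambda d)$, give
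$$ \Gamma(1+p/2)^{1/p}\|\nabla f\|_p\le\sqrt{\Lambda d}\,(1+1/d)^{d/2}\|f\|_p . $$
As $\Gamma(1+p/2)\ge(p/2e)^{p/2}$ and $e\sqrt2<4$, this proves (1.3).

\medskip

{\bf Proof of Theorem 1.3:} For $p>2$ take $\lambda_j=\Lambda$ in Theorem 3.1. The case $p=2$ follows on letting $p$ decrease to $2$, by dominated convergence.

\medskip

{\bf Proof of Theorem 1.2:} Suppose first that $\alpha\ge2$ and $p>2$. Take $\lambda_j(x)=\alpha(\alpha-1)|x_j|^{\alpha-2}$. Fix $\zeta$ and all coordinates of $x$ except $x_j$. As a function of $x_j$, the expression $(|f|^{p-2}|\partial_jf|^2)(x+\zeta)$ is a constant multiple of a function $\psi$ as in Lemma 2.5, with $N=pd$. So (3.1) holds with
$$ \Lambda=\alpha(\alpha-1)(3^{\alpha-2}+1)(pd)^{1-2/\alpha}. $$
Now (1.3) is the required inequality. We reach $p=2$ by a limit, as before.

Next let $0<\alpha<2$. The function $e^{-s^{\alpha/2}}$ is completely monotone, so by Bernstein's theorem
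$$ e^{-|x|^\alpha}=\int_0^\infty e^{-x^2/2r^2}\,dm(r) $$
for a probability measure $m$ on $(0,\infty)$. Let the pairs $(X_j,R_j)$ be independent, with law proportional to $e^{-x^2/2r^2}dx\,dm(r)$. Then $X$ has law $\mu$. Both $r$ and $e^{-x^2/2r^2}$ are nondecreasing in $r$, so Chebyshev's correlation inequality gives
$$ \E(R_j\,|\,X_j)\ge\int r\,dm(r)=\frac1{\sqrt{2\pi}}\int_\R e^{-|x|^\alpha}dx . $$
Given $R$, the variables $X_j/R_j$ are independent standard Gaussians. Theorem 1.3 with $\Lambda=1$, applied to the polynomial $f(R_1y_1,\dots,R_ny_n)$ and then averaged over $R$, yields
$$ \E\Big(\sum_jR_j^2|\partial_jf(X)|^2\Big)^{p/2}\le\big(4\sqrt{d/p}\,\big)^p\|f\|_p^p . $$
Lemma 2.2 completes the proof of the inequality.

It remains to check sharpness. For $f=x_1^d$, Stirling's formula shows that $\|\nabla f\|_p/\|f\|_p$ is asymptotic to $d\,(\alpha/pd)^{1/\alpha}$ as $d\to\infty$. For $f=x_1\cdots x_d$ in $d$ variables,
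$$ \frac{\|\nabla f\|_p^p}{\|f\|_p^p}=\E\Big(\sum_{j=1}^dY_j^{-2}\Big)^{p/2}\ge\big(d\;\E\,Y_1^{-2}\big)^{p/2}, $$
where the $Y_j$ are independent with density proportional to $|y|^pe^{-|y|^\alpha}$. These two examples cover $\alpha\ge2$ and $\alpha\le2$ respectively.

\medskip

We now turn to the cube. Here no convexity is needed, which is why all exponents are allowed.

\begin{thm}
Let $X$ be uniform on $[-1,1]^n$, and let $\epsilon_1,\dots,\epsilon_n$ be uniform on the unit circle, all these variables being independent. For $0<p<\infty$, $0<s\le1$ and every polynomial $f$ of degree at most $d$,
\begin{equation}
\E\,\Big|f\Big(X+\frac{s^2}{20}\,\epsilon\Big)\Big|^p\le e^{pds}\,\E|f(X)|^p .
\end{equation}
If $p\ge1$, then $\|\nabla f\|_p\le77\,d^2\|f\|_p$ for the uniform measure on the cube.
\end{thm}
{\bf Proof:} Take independent uniform points $(a_j,b_j,c_j)$ of the sphere, and regard $a=(a_j)$ and $b=(b_j)$ as vectors in $\R^n$. Then $a$ has the same law as $X$. The function
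$$ T(\varphi)=f(a\cos\varphi+b\sin\varphi) $$
is a trigonometric polynomial of degree at most $d$. So $e^{id\varphi}T(\varphi)$ is a polynomial in $e^{i\varphi}$, and the $p$-th power of its modulus is subharmonic. Comparing the means of this function on the circles of radii $e^{-s}$ and $1$, we get
\begin{equation}
\int_0^{2\pi}|T(\varphi+is)|^pd\varphi\le e^{pds}\int_0^{2\pi}|T(\varphi)|^pd\varphi .
\end{equation}
Now $T(\varphi)=f(a')$ and $T(\varphi+is)=f(a'\cosh s+ib'\sinh s)$, where
$$ a'=a\cos\varphi+b\sin\varphi,\qquad b'=-a\sin\varphi+b\cos\varphi . $$
By rotation invariance $(a',b')$ has the same law as $(a,b)$. Taking expectations in (3.5) therefore bounds the orbital integral:
\begin{equation}
\E|f(a\cosh s+ib\sinh s)|^p\le e^{pds}\,\E|f(X)|^p .
\end{equation}

The coordinates on the left of (3.6) are independent copies of $z(s)$, and $|f|^p$ is subharmonic in each variable separately. By Lemma 2.6 we may replace these coordinates, one at a time, by independent copies of $a+\delta\epsilon$ without increasing the expectation. This proves (3.4).

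Let $p\ge1$ and take $s=1/d$. Lemma 2.1 and (3.4) give
\begin{equation}
\Big(\E\Big|\sum_j\epsilon_j\partial_jf(X)\Big|^p\Big)^{1/p}\le20e\,d^2\,\|f\|_p .
\end{equation}
For $v\in\C^n$ the sum $S=\sum_j\epsilon_jv_j$ satisfies $\E|S|^2=|v|^2$ and $\E|S|^4\le2|v|^4$. Hence $\E|S|\ge|v|/\sqrt2$ by H\"older's inequality. Since $20\sqrt2\,e<77$, the theorem follows.

\medskip

{\bf Proof of Theorem 1.1:} We may assume that $\|f\|_p<\infty$. Let $\varrho_j$ be the density of the $j$-th factor. Choose independent points $(X_j,Y_j)$, each uniform in the region $\{(x,y):0<y<\varrho_j(x)\}$. Then $X$ has law $\mu$.

By unimodality the set $\{\varrho_j>y\}$ is an interval. Its length $L_j(y)$ is nonincreasing in $y$, and $\int_0^ML_j(y)\,dy=1$. Put $R_j=L_j(Y_j)/2$. Given $X_j=x$, the variable $Y_j$ is uniform on $(0,\varrho_j(x))$. As $\varrho_j(x)\le M$,
$$ \E(R_j\,|\,X_j=x)=\frac1{2\varrho_j(x)}\int_0^{\varrho_j(x)}L_j(y)\,dy
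\ge\frac1{2M}\int_0^ML_j(y)\,dy=\frac1{2M} . $$
Given $Y$, the vector $X$ is uniform on a box with half-lengths $R_1,\dots,R_n$. Apply Theorem 3.2 after an affine change of each variable, and average over $Y$. We get
$$ \E\Big(\sum_jR_j^2|\partial_jf(X)|^2\Big)^{p/2}\le(77\,d^2)^p\,\|f\|_p^p . $$
Lemma 2.2 with $c=1/(2M)$ finishes the proof.

\section{\bf Some consequences}

Since (1.2) is an equality at $t=0$ and has the best possible exponent, it contains sharp information at both ends of the range of $t$. We first look at $t=0$.

\begin{cor}
Under the hypotheses of Theorem 1.3,
$$ \int|f|^{p-2}|\nabla f|^2d\mu\le\frac{2\Lambda d}{p}\int|f|^pd\mu . $$
When $n\ge2$, the constant is the best possible for every $p\ge2$ and every $d$.
\end{cor}
{\bf Proof:} For $p>2$, Lemma 2.4 shows that the right derivative of $A$ at $0$ is $\frac{p^2}4\int|f|^{p-2}|\nabla f|^2d\mu$. By (1.2) this is at most $\frac{pd}2\Lambda A(0)$. The case $p=2$ follows by a limit.

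For sharpness take the centred Gaussian measure with covariance $\Lambda^{-1}I$, and $f=(x_1+ix_2)^d$. Then $x_1+ix_2$ and $\zeta_1+i\zeta_2$ are independent complex Gaussians of variances $2/\Lambda$ and $2t$. Hence $A(t)=(1+\Lambda t)^{pd/2}A(0)$, and equality holds.

\medskip

At the other end we obtain a lower bound for the variance of a polynomial in terms of its leading coefficients. Glazer and Mikulincer [5] proved dimension-free bounds of this kind for product measures. The following one needs no independence.

\begin{cor}
Let $\mu$ be as in Theorem 1.3, and let $f=\sum_{|\beta|\le d}c_\beta x^\beta$ with $d\ge1$. Then
$$ \sum_{|\beta|=d}\beta!\,|c_\beta|^2\le\Lambda^d\int\Big|f-\int f\,d\mu\Big|^2d\mu . $$
\end{cor}
{\bf Proof:} We may assume that $f$ has mean zero. The monomials $\zeta^\beta$ are orthogonal for $\gamma_t$, with squared norms $\beta!\,t^{|\beta|}$. So for $p=2$ Taylor's formula gives
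$$ A(t)=\sum_\beta\frac{t^{|\beta|}}{\beta!}\|\partial^\beta f\|_2^2 . $$
Divide (1.2) by $t^d$ and let $t\to\infty$.

\medskip

For a centred Gaussian measure with covariance $\Lambda^{-1}I$, equality holds in Corollary 4.2 for every Hermite polynomial of degree $d$.

Finally, the proofs of (3.4) and (3.7) use only Jensen's inequality and the subharmonicity of $|f|^p$. Both remain available when $f$ takes values in a complex Banach space and the modulus is replaced by the norm. Thus (3.7) is a dimension-free Markov inequality on the cube for polynomials with coefficients in an arbitrary complex Banach space, with the same constant for all spaces and all $p\ge1$.

\end{document}
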